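# Optimal Strongly Adaptive Regret for Bandits with Extra Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adversarial $K$-armed bandit problem is considered for a learner that may observe $Q$ arms per round in addition to the one it plays. The objective is to compete with the best arm on every interval of the $T$ rounds. For $Q=1$, the best known bound on the expected regret over an interval of length $m$ is $O(\sqrt{mK\ln K}\,\ln^{3/2}T)$, and Lu et al. asked whether the dependence on $T$ can be improved. An algorithm called DD-Prod is proposed, and its regret is shown to be $O(\sqrt{m(K\ln\ln T+\ln T)})$. Lower bounds show that both terms are necessary, including the iterated logarithm. More generally, the best coefficient of $\sqrt m$ is determined, up to absolute constants, for all $K$, $Q$ and $T$. When the maximum over intervals is taken inside the expectation, the best coefficient is shown to be of order $\sqrt{(K/Q)\ln T}$ for $T\ge K^2$.

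## I. Introduction

In the adversarial bandit problem, a learner plays one of $K$ arms in each of $T$ rounds and sees only the loss of that arm. Its regret is the amount by which its total loss exceeds that of the best fixed arm. The minimax expected regret is of order $\sqrt{KT}$ [1], [2]. This guarantee says little about a changing environment, in which different arms are best during different periods.

In [3], regret is measured on every interval of time. In [4], a learner is called *strongly adaptive* if its regret on each interval is close to the best possible for that interval's length. When all losses are observed, regret $O(\sqrt{m\ln(KT)})$ is attainable on all intervals of length $m$, for all $m$ at once [5]. With bandit feedback, strong adaptivity is impossible [4].

In [6], Lu, Zhang, Chen, Zhang, Woodruff and Hazan showed that one extra observation per round removes this obstruction. Their algorithm has expected regret
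$$O\big(\sqrt{mK\ln K}\,\ln^{3/2}T\big)$$
on each interval of length $m$. They name the improvement of the factor $\ln^{3/2}T$ as their main open question. In [7], regret $\sqrt{mK}\,\mathrm{polylog}(T)$ is obtained with high probability and polylogarithmic memory. Neither paper identifies the correct dependence on $T$.

In this paper we determine that dependence, for any number $Q$ of extra queries. Let $\rho(K,Q,T)$ be the smallest coefficient for which a policy can guarantee expected regret $\rho\sqrt{|I|}$ on every interval $I$. We prove that
$$
\rho(K,Q,T)^2\;\asymp\;\min\Big\{T,\ \frac KQ\,\mathrm{LL}\Big(\frac{QT}{K}\Big)+\ln(KT)\Big\},\qquad \mathrm{LL}(x)=\ln\ln(16+x).\tag{1}
$$
Thus $\ln T$ is added to the number of arms and does not multiply it. In particular, with $K\le\ln T/\ln\ln T$ arms, one extra query is as good as full information, up to a constant factor. With many arms, a factor $\sqrt{\ln\ln T}$ is unavoidable, because different time scales compete for the same queries.

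Extra observations have also been studied for static regret, under the names of decoupled exploration [8] and limited advice [9]. See [10] for recent work on switching regret without extra queries, which is a different objective.

The proofs use several known techniques:

- We use the dyadic blocks of [4] and one base learner per scale, sampled by the extra query, as in [6].
- The base learners are combined by the Prod update [11] in its sleeping-experts form [12], [4], applied to loss differences as in [13].
- The observation rate is controlled by a running statistic. Banerjee and Veeravalli [14] use such control in change detection, so that a low sampling rate adds only a constant to the delay.
- Part of each gain is set aside [16] and reused later with polynomially decaying weights [15].

The new steps are a rule for sharing one query among all scales, a pathwise bound on their total demand, and a lower bound that counts the scales a policy can serve.

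Section II treats uniform queries and explains their limitation. Sections III, IV and V contain the minimax formulation, the DD-Prod algorithm and its analysis. Section VI proves the lower bounds and (1). Table I lists the notation.

**Table I: Glossary**

| Symbol | Meaning |
|---|---|
| $\kappa$ | $K/Q$ |
| $x\asymp y$ | $x/y$ lies between two positive absolute constants |
| $x\gtrsim y$ | $x/y$ is at least a positive absolute constant |
| $(x)^+$ | $\max\{x,0\}$ |
| $R_I(i)$ | regret against arm $i$ on the interval $I$ |
| $\mathsf{SAR}_m$ | worst expected regret on intervals of length $m$ |
| $\mathrm{KL}$, $\mathrm{kl}$ | relative entropy, and its Bernoulli version |

## II. Strong Adaptivity with Uniform Queries

Fix $K\ge2$, $T\ge2$ and $1\le Q\le K-1$. An adversary chooses $\ell_1,\dots,\ell_T\in[0,1]^K$ in advance. In round $t$, a policy $\Psi$ uses its past observations and private randomness to select an arm $A_t$ and a set $S_t$ of at most $Q$ arms. It suffers $\ell_t(A_t)$ and then observes $\ell_t(i)$ for $i\in\{A_t\}\cup S_t$. At most $2Q$ arms are therefore observed per round. The model of [6] is $Q=1$, and full information is $Q=K-1$.

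For an interval $I\subseteq\{1,\dots,T\}$, define
$$R_I(i)=\sum_{t\in I}\big(\ell_t(A_t)-\ell_t(i)\big).$$
We begin with the criterion in which the worst interval is chosen after the play.

**Problem 1.** Determine
$$\rho^{\max}(K,Q,T)=\inf_\Psi\ \sup_\ell\ \mathbb E\Big[\max_{I,i}\frac{R_I(i)}{\sqrt{|I|}}\Big].$$

### A. The U-Prod algorithm

Fix $\delta\in(0,1)$ and let $\Lambda=\ln(2KT^2/\delta)$. Call $I$ *long* if $|I|\ge4\kappa\Lambda$. If there is no long interval, play arbitrarily. Otherwise use the following instance of the sleeping-experts reduction.

**Algorithm 1 (U-Prod).** For each arm $i$ and long interval $I$, start with wealth $w_{i,I}=1$, and let $\eta_I=\sqrt{\Lambda/(\kappa|I|)}$. In round $t$, play $i$ with probability proportional to $\sum_{I\ni t}\eta_Iw_{i,I}$. Independently, let $S_t$ be a uniformly random set of $Q$ arms. For every $i$ and long $I\ni t$, multiply $w_{i,I}$ by $1+\eta_I\hat r_t(i)$, where
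$$\hat r_t(i)=\kappa\,\mathbf 1\{i\in S_t\}\big(\ell_t(A_t)-\ell_t(i)\big).$$

### B. Optimality for the worst realized interval

**Theorem II.1.** With probability at least $1-\delta$, U-Prod satisfies $R_I(i)\le4\sqrt{\kappa\Lambda|I|}$ for all $I$ and $i$. Moreover, for $T\ge K^2$,
$$\rho^{\max}(K,Q,T)\asymp\sqrt{\kappa\ln T}.$$

*Proof.* If $I$ is not long, then $R_I(i)\le|I|\le2\sqrt{\kappa\Lambda|I|}$.

If $I$ is long, then $|\eta_I\hat r_t(i)|\le1/2$, so the wealths stay positive. Given the past and $A_t$, the variable $\hat r_t(i)$ has mean $\ell_t(A_t)-\ell_t(i)$ and second moment at most $\kappa$. By the choice of the law of $A_t$, the total wealth is a martingale. Its initial value is at most $KT^2$.

Now let $w_{i,I}$ denote the final wealth. Since $(1+x)^{-1}\le1-x+2x^2$ for $|x|\le1/2$, successive conditioning shows that
$$V_{i,I}=\exp\big(\eta_IR_I(i)-2\eta_I^2\kappa|I|\big)/w_{i,I}$$
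has mean at most one. By Markov's inequality, $\sum_{i,I}(w_{i,I}+V_{i,I})\le e^\Lambda$ with probability at least $1-\delta$. On this event $w_{i,I}V_{i,I}\le e^{2\Lambda}$, and hence
$$R_I(i)\le2\eta_I\kappa|I|+2\Lambda/\eta_I=4\sqrt{\kappa\Lambda|I|}.$$

Taking $\delta=1/T$ gives the upper bound on $\rho^{\max}$. The lower bound is proved at the end of the appendix. ∎

### C. Where uniform queries are wasted

The following observations are informal and are not used in the proofs.

1. U-Prod pays the product $\kappa\ln T$, because it collects $\ln T$ units of evidence about an arm at the slow rate $1/\kappa$. A better policy would first find a candidate and then test it at a high rate.
2. Each of about $\ln T$ time scales has its own candidate. Dividing the query evenly among them makes the tests too slow, and leads to regret of order $\sqrt m\,\ln T$.
3. A scale needs a high rate only while its evidence is growing. If evidence from recent blocks is carried forward, large increases must be rare.

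## III. Minimax Formulation

The criterion bounded in the proof of [6, Theorem 1] is the expected regret on each fixed interval against each fixed arm. Accordingly, define
$$\mathsf{SAR}_m(\Psi)=\sup_\ell\ \max_{|I|=m}\ \max_i\ \mathbb E[R_I(i)].$$

**Problem 2.** Determine
$$\rho(K,Q,T)=\inf_\Psi\ \max_{1\le m\le T}\frac{\mathsf{SAR}_m(\Psi)}{\sqrt m}.$$

Clearly $\rho\le\rho^{\max}$. Theorem II.1 therefore already reduces $\ln^{3/2}T$ to $\sqrt{\ln T}$. We will see that U-Prod is nevertheless not optimal for Problem 2.

## IV. The DD-Prod Algorithm

We now describe the demand-driven Prod algorithm. Let
$$H=\lceil\log_2T\rceil+1,\qquad m_0=\lceil\kappa\rceil+H,\qquad m_j=2^jm_0.$$
If $T<m_0$, play arbitrarily. Otherwise the *scales* are the integers $j\ge0$ with $m_j\le T$. There are at most $H$ of them.

Scale $j$ divides time into consecutive *blocks* of length $m_j$, of which the last may be incomplete. Since $m_0\ge4$, the total number of blocks is at most $\sum_j2T/m_j\le T$. Set
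$$\pi_j=\frac1{(j+1)(j+2)},\qquad\gamma_j=\frac1{72}\sqrt{\frac H{m_j}}.$$

Each scale has a *base learner*, which proposes a distribution $v_{t,j}$ on the arms. It runs mirror descent with regularizer $\sum_i\psi_j(v(i))$, where
$$s_j(x)=1+\frac{4\kappa}{1+K\pi_jx},\qquad g_j(x)=\int_x^1\frac{s_j(u)}u\,du,\qquad\psi_j(x)=-\int_0^xg_j(u)\,du.$$
Let $\mathrm{Br}_j$ be the associated Bregman divergence. The step size is $\varepsilon_j=\sqrt{2\Gamma_j/m_j}$, where
$$\Gamma_j=\ln(eK)+4\kappa\ln(2e/\pi_j).$$

Each scale also has a *bettor*, with an integer *height* $y_j$, a multiplier $z_j$, and wealth $w_j=4^{y_j}z_j$. In its $n$th block, the height starts at a *floor* $f_{j,n}$ and ends at a value $h_{j,n}\ge f_{j,n}$. The floor is
$$f_{j,n}=\max\Big(\{0\}\cup\big\{h_{j,n'}-\lceil\log_2(n-n')\rceil:\ n'<n,\ h_{j,n'}>f_{j,n'}\big\}\Big).\tag2$$
The bettor's *level* is $y_j-f_{j,n}$. At level $a$, its *demand* for queries is
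$$d(a)=\frac{\sqrt{F(\min\{a,H\})}}H,\qquad F(a)=1+\sum_{b=1}^a\min\{b^2,H\}.$$

**Algorithm 2 (DD-Prod).** In round $t$, do the following.

1. If block $n$ of scale $j$ begins, make $v_{t,j}$ uniform, and set $y_j=f_{j,n}$ and $z_j=1$.
2. Let $d_{t,j}$ and $w_{t,j}$ be the current demand and wealth of scale $j$. Set
$$D_{t,j}=\sum_{k\le j}d_{t,k},\qquad\eta_{t,j}=\gamma_jd_{t,j},\qquad q_{t,j}=\frac14\Big(\pi_j+\frac{d_{t,j}}{(1+D_{t,j})^2}\Big).$$
3. Play $A_t\sim p_t$, where $p_t=\sum_j\eta_{t,j}w_{t,j}v_{t,j}\big/\sum_j\eta_{t,j}w_{t,j}$.
4. Draw $Q$ pairs $(J_t^s,Y_t^s)$, independently of each other and of $A_t$. With probability $q_{t,j}$, let $J_t^s=j$ and $Y_t^s\sim v_{t,j}$. With the remaining probability, let $J_t^s=*$ and let $Y_t^s$ be uniform. Query the arms $Y_t^1,\dots,Y_t^Q$, and let $P_t$ be their common law.
5. Update each base learner by
$$\hat\ell_t(i)=\frac{\ell_t(i)\,\#\{s:Y_t^s=i\}}{QP_t(i)},\qquad v_{t+1,j}=\arg\min_v\big\{\varepsilon_j\langle\hat\ell_t,v\rangle+\mathrm{Br}_j(v,v_{t,j})\big\},$$
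where $v$ ranges over distributions on the arms.
6. Multiply each $z_j$ by $1+\eta_{t,j}\hat r_{t,j}$, where
$$\hat r_{t,j}=\frac{\mathbf 1\{J_t^1=j\}}{q_{t,j}}\big(\ell_t(A_t)-\ell_t(Y_t^1)\big).$$
If now $z_j\ge12$, increase $y_j$ by one and reset $z_j=1$.

A *stage* is a maximal run of rounds within a block during which a bettor's height is constant. A stage is *completed* if it ends with the increase in Step 6.

**Remark 1.** A bettor at level zero demands only $1/H$ of a query. Its demand and learning rate rise as it completes stages. Each completion releases wealth, which pays for the later floors in (2). The definition of $q_{t,j}$ gives priority to shorter scales.

## V. Analysis and Design of the DD-Prod Algorithm

Throughout this section, $T\ge m_0$ unless stated otherwise, and the loss sequence is fixed. We write $\mathbb E_t$ for expectation given the history before round $t$. The proofs of Lemmas 1–3 are in the appendix.

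The first lemma shows that the algorithm is well defined and that a bettor can climb quickly.

**Lemma 1.** We have $1/H\le d(a)\le1$ for all $a$, and $\sum_{a=0}^H1/d(a)\le12H$. In every round,
$$\sum_jq_{t,j}\le\frac12,\qquad\frac{\eta_{t,j}}{q_{t,j}}\le4\gamma_j(1+D_{t,j})^2\le\frac12.$$

Let $r_{t,j}=\langle p_t-v_{t,j},\ell_t\rangle$. Steps 3, 4 and 6, together with Lemma 1, give
$$\mathbb E_t\hat r_{t,j}=r_{t,j},\qquad\mathbb E_t\hat r_{t,j}^2\le1/q_{t,j},\qquad|\eta_{t,j}\hat r_{t,j}|\le1/2.\tag3$$

The next lemma shows that heights rarely become large. Let $\mathcal E$ be the event that some height reaches $H$. Let $\zeta$ be the first round at whose end this happens, with $\zeta=T$ outside $\mathcal E$.

**Lemma 2.** $\mathbb P(\mathcal E)\le1/(4T)$.

The third lemma bounds the regret of the base learners.

**Lemma 3.** For every complete block $B$ of scale $j$ and every arm $i$,
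$$\mathbb E\sum_{t\in B}\big(\langle v_{t,j},\ell_t\rangle-\ell_t(i)\big)\le\sqrt{2\Gamma_jm_j}.$$

### A. The total demand

A scale is slowed down when shorter scales have large demands. We now show that this effect is bounded in mean square on every block.

**Theorem V.1.** For every complete block $B$ of scale $j$, on every sample path,
$$\sum_{t\in B,\ t\le\zeta}(1+D_{t,j})^2\le64\,m_j.$$

*Proof.* Fix $k\le j$. The block $B$ consists of $N=2^{j-k}$ consecutive blocks of scale $k$. For each such block $n$, let $a_n$ be the number of stages of scale $k$ completed in it by the end of round $\zeta$. Write $f_n=f_{k,n}$ and $h_n=f_n+a_n$. If $a_n>0$, then $h_n\le H$.

Fix an integer $b\ge0$. Let $n_1<\dots<n_M$ be the blocks with $a_n>b$, and let $u_s=n_s-n_{s-1}$. For $s\ge2$, block $n_{s-1}$ ends before round $\zeta$, and it ends above its floor. By (2),
$$a_{n_s}\le h_{n_s}-h_{n_{s-1}}+\lceil\log_2u_s\rceil.$$
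Also $a_{n_1}\le h_{n_1}$. The inequality $\lceil\log_2x\rceil\le x$, valid for all $x>0$, gives $\lceil\log_2u_s\rceil-b\le2^{-b}u_s$. Summing over $s$, the heights telescope, and we obtain
$$\sum_n(a_n-b)^+\le H+2^{-b}N.\tag4$$

Next, write
$$F(a)=1+\sum_{b\ge0}c_b(a-b)^+,\qquad c_b=\min\{(b+1)^2,H\}-\min\{b^2,H\}.$$
Here $0\le c_b\le2b+1$ and $\sum_bc_b=H$. Since $\sum_b(2b+1)2^{-b}=6$, it follows from (4) that
$$\sum_nF(a_n)\le7N+H^2.$$

Define the seminorm $\|x\|=\big(m_j^{-1}\sum_{t\in B,\,t\le\zeta}x_t^2\big)^{1/2}$. In block $n$, up to round $\zeta$, we have $d_{t,k}^2\le F(a_n)/H^2$. Therefore
$$\|d_{\cdot,k}\|^2\le\frac{7N+H^2}{NH^2}=\frac7{H^2}+2^{k-j}.$$
There are at most $H$ scales, so Minkowski's inequality gives
$$\|1+D_{\cdot,j}\|\le1+\sum_{k\le j}\Big(\frac{\sqrt7}H+2^{(k-j)/2}\Big)\le1+\sqrt7+\frac1{1-2^{-1/2}}<8.\qquad∎$$

### B. Regret against a base learner

**Theorem V.2.** For every complete block $B$ of scale $j$,
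$$\mathbb E\sum_{t\in B}r_{t,j}\le2600\sqrt{Hm_j}.$$

*Proof.* Consider a stage at level $a$, truncated at round $\zeta$ if necessary. Its learning rate $\eta=\gamma_jd(a)$ is constant. The multiplier starts at one. By (3), it never exceeds $12\cdot\frac32<e^3$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, summing over the stage gives
$$\sum_t\hat r_{t,j}\le\frac3\eta+\sum_t\eta\,\hat r_{t,j}^2.$$

Up to round $\zeta$, the stages in $B$ have distinct levels below $H$. By Lemma 1,
$$\sum_{t\in B,\,t\le\zeta}\hat r_{t,j}\le\frac{36H}{\gamma_j}+\sum_{t\in B,\,t\le\zeta}\eta_{t,j}\hat r_{t,j}^2.$$
The event $\{t\le\zeta\}$ is determined before round $t$. Taking expectations and using (3), Lemma 1 and Theorem V.1, we get
$$\mathbb E\sum_{t\in B,\,t\le\zeta}r_{t,j}\le\frac{36H}{\gamma_j}+256\gamma_jm_j\le2596\sqrt{Hm_j}.$$
By Lemma 2, the rounds after $\zeta$ contribute at most $m_j\mathbb P(\mathcal E)\le1/4$. ∎

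### C. Regret on an arbitrary interval

**Theorem V.3.** There is an absolute constant $C$ such that, for all $K,Q,T$ and all $m\le T$, DD-Prod satisfies
$$\mathsf{SAR}_m\le C\sqrt{m\big(\kappa\,\mathrm{LL}(m/\kappa)+\ln(KT)\big)}.$$

*Proof.* Let $|I|=m$. Remove the rounds of $I$ that lie in no complete block of scale zero contained in $I$. There are at most $\min\{m,2m_0\}\le\sqrt{2mm_0}$ such rounds, and each contributes at most one to the regret. This also covers the case $T<m_0$.

The remainder is the disjoint union of the maximal complete blocks contained in $I$. At most two of these have any given scale. Lemma 3 and Theorem V.2 yield
$$\mathbb ER_I(i)\le\sqrt{2mm_0}+2\sum_{j:\,m_j\le m}\Big(\sqrt{2\Gamma_j}+2600\sqrt H\Big)\sqrt{m_j}.$$
In this sum $j\le\log_2(m/\kappa)$, so $\Gamma_j=O(\ln K+\kappa\,\mathrm{LL}(m/\kappa))$. Finally, $H=O(\ln T)$, $m_0=O(\kappa+\ln T)$, and $\sum_{m_j\le m}\sqrt{m_j}\le4\sqrt m$. ∎

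### D. Design without a known horizon

If $T$ is unknown, restart DD-Prod on consecutive epochs of lengths $2,4,8,\dots$. An interval $I$ splits into at most two partial epochs and some complete epochs of distinct dyadic lengths. The square roots of the lengths of these pieces sum to $O(\sqrt{|I|})$. Theorem V.3 therefore holds with $T$ replaced by the last round of $I$, and with a larger constant.

## VI. Trade-offs Between Time Scales

We now prove lower bounds for an arbitrary policy. Random losses may be used, because $\mathsf{SAR}_m$ bounds the expected regret under any distribution on loss sequences.

We use four standard facts [19], [20].

- For laws $\mathbb P,\mathbb P'$ and a statistic $Z\in[0,1]$, we have $\mathrm{KL}(\mathbb P\|\mathbb P')\ge\mathrm{kl}(\mathbb EZ,\mathbb E'Z)$. Since $\mathrm{kl}(x,y)\ge x\ln(1/y)-\ln2$,
$$\mathbb EZ\ge\tfrac12\quad\Longrightarrow\quad\mathbb E'Z\ge\tfrac14e^{-2\mathrm{KL}(\mathbb P\|\mathbb P')}.\tag5$$
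- Total variation distance is at most $\sqrt{\mathrm{KL}/2}$ (Pinsker's inequality).
- Suppose two models with independent losses differ only in certain entries, which are Bernoulli$(x)$ under $\mathbb P$ and Bernoulli$(y)$ under $\mathbb P'$. The divergence of the observations up to a bounded stopping time is $\mathrm{kl}(x,y)$ times the $\mathbb P$-expected number of such entries observed.
- $\mathrm{kl}(x,y)\le(x-y)^2/(y(1-y))$.

The following lemma, proved in the appendix, handles very short intervals.

**Lemma 4.** If $m\le T$ and $m\le\max\{\kappa/4,\log_2K\}$, then $\mathsf{SAR}_m\ge m/4$.

### A. The number of scales a policy can serve

**Theorem VI.1.** Let $\kappa\ge36$ and $u\ge1$. For every policy, at most $e^{200u}$ powers of two $m\in[\kappa,T]$ satisfy
$$\mathsf{SAR}_m\le\tfrac18\sqrt{u\kappa m}.\tag6$$

*Proof.* Draw an arm $i$ uniformly at random. Under $\mathbb P_0$, all losses are independent fair coins, independent of $i$. For an interval $B$, let $X_B$ be the fraction of its rounds in which arm $i$ is observed. Then
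$$\mathbb E_0X_B\le\theta,\qquad\text{where }\theta=2/\kappa\le1/18.$$
We show that each length satisfying (6) forces a fluctuation of these fractions under $\mathbb P_0$. We then bound the total fluctuation.

Let $s=\lceil\log_2(384u)\rceil$. Suppose that $m=2^k\ge16u\kappa$ satisfies (6). Then $k\ge s$, and $\Delta=\sqrt{u\kappa/m}\le1/4$. Fix an interval $I$ of length $m$, and let $I'$ consist of its first $2^{k-s}$ rounds. Define $\mathbb P_I$ like $\mathbb P_0$, except that the losses of arm $i$ in $I$ have mean $1/2-\Delta$. Consider the event
$$E_I=\{X_{I'}\le8\theta,\ X_I\ge9\theta\}.$$

*Step 1: $E_I$ is likely under $\mathbb P_I$.* By (6),
$$\Delta\,\mathbb E_I\#\{t\in I:A_t\ne i\}=\mathbb E_IR_I(i)\le\Delta m/8.$$
By Markov's inequality, $X_I\ge1/2\ge9\theta$ with probability at least $3/4$.

Through the end of $I'$, the joint laws of $i$ and the observations satisfy
$$\mathrm{KL}(\mathbb P_0\|\mathbb P_I)\le\theta\,2^{k-s}\cdot6\Delta^2=12u2^{-s}\le1/32.$$
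Since $\mathbb P_0(X_{I'}>8\theta)\le1/8$, Pinsker's inequality gives $\mathbb P_I(X_{I'}>8\theta)\le1/4$. Hence $\mathbb P_I(E_I)\ge1/2$.

*Step 2: $E_I$ is not too unlikely under $\mathbb P_0$.* Stop as soon as arm $i$ has been observed at least $9\theta m$ times in $I$, or at the end of $I$ if this never happens. The event $E_I$ is determined at that time. Indeed, if we stop inside $I'$ then $E_I$ fails, and otherwise both of its conditions are known.

By then, arm $i$ has been observed in $I$ at most $9\theta m+1\le19m/\kappa$ times. The stopped divergence $\mathrm{KL}(\mathbb P_I\|\mathbb P_0)$ is thus at most $(19m/\kappa)\cdot4\Delta^2=76u$. By (5),
$$\mathbb P_0(E_I)\ge\tfrac14e^{-152u}.\tag7$$

*Step 3: counting.* Let $2^n$ be the largest power of two not exceeding $T$, and let $\phi(x)=\min\{x,9\theta\}$. Partition $\{1,\dots,2^n\}$ into consecutive intervals $B$ of length $2^k$, and let $\Phi_k$ be the average of $\mathbb E_0\phi(X_B)$ over them. Since $\phi$ is concave,
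$$0\le\Phi_0\le\dots\le\Phi_n\le\theta.$$

Split an interval $I$ of this partition into $2^s$ equal parts $B$. The difference
$$\phi(X_I)-2^{-s}\sum_B\phi(X_B)$$
is always nonnegative. On $E_I$ it is at least $\theta2^{-s}$, because $\phi(X_I)=9\theta$, every term of the sum is at most $9\theta$, and the first is at most $8\theta$. By (7), each length $2^k\ge16u\kappa$ satisfying (6) has
$$\Phi_k-\Phi_{k-s}\ge\tfrac14\theta\,2^{-s}e^{-152u}.$$
But $\sum_{k=s}^n(\Phi_k-\Phi_{k-s})\le s\theta$. The number of such lengths is therefore at most
$$4s2^se^{152u}\le30720\,u^2e^{152u}.$$
At most $6u$ further powers of two lie in $[\kappa,16u\kappa)$. The total is less than $e^{200u}$. ∎

**Remark 2.** Let $L$ be the number of powers of two in $[\kappa,T]$. If $\kappa\ge36$ and $L\ge e^{400}$, we may take $u=(\ln L)/400$. All but $\sqrt L$ of these lengths then satisfy
$$\mathsf{SAR}_m>\tfrac1{160}\sqrt{\kappa m\ln L}.\tag8$$
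The iterated logarithm is thus needed at most dyadic lengths. The constants have not been optimized.

### B. Short intervals against the whole horizon

The next trade-off is of a known type [17], [18]. We include a proof for completeness.

**Theorem VI.2.** Let $T\ge16$ and $\ln T\le m\le\sqrt T$. If $\mathsf{SAR}_m\le\frac1{40}\sqrt{m\ln T}$, then $\mathsf{SAR}_T\ge T^{0.64}/160$.

*Proof.* Let $\Delta=\frac1{20}\sqrt{(\ln T)/m}$. Under $\mathbb P_0$, arm 1 has loss $1/2$, arm 2 has independent Bernoulli$(1/2+\Delta)$ losses, and all other arms have loss one.

Let $Z_I$ be the fraction of rounds in $I$ in which arm 2 is played. Each such play costs $\Delta$ in expectation relative to arm 1. There are at least $T/(2m)$ disjoint intervals of length $m$, so one of them satisfies
$$\mathbb E_0Z_I\le\frac{2\,\mathsf{SAR}_T}{\Delta T}.$$

Define $\mathbb P_I$ by changing the mean of arm 2 to $1/2-\Delta$ on this interval. The hypothesis $\mathsf{SAR}_m\le\Delta m/2$ gives $\mathbb E_IZ_I\ge1/2$. Also $\mathrm{KL}(\mathbb P_I\|\mathbb P_0)\le22m\Delta^2$. By (5), $\mathbb E_0Z_I\ge T^{-0.11}/4$. Combining the two bounds with $\Delta\ge T^{-1/4}/20$ proves the claim. ∎

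### C. Minimax optimality of DD-Prod

**Theorem VI.3.** For all $K\ge2$, $T\ge2$ and $1\le Q\le K-1$,
$$\rho(K,Q,T)^2\asymp\min\big\{T,\ \kappa\,\mathrm{LL}(T/\kappa)+\ln(KT)\big\},$$
and DD-Prod attains this order.

*Proof.* The upper bound follows from Theorem V.3 and the trivial bound $\mathsf{SAR}_m\le m$.

For the lower bound, Lemma 4 gives
$$\rho^2\gtrsim\min\{T,\kappa+\ln K\}.\tag9$$
For $T\ge16$, Theorem VI.2 with $m=\lfloor\sqrt T\rfloor$ gives $\rho\ge\min\{\sqrt{\ln T}/40,\ T^{0.14}/160\}$. Using (9) for $T<16$, we conclude that
$$\rho^2\gtrsim\ln T.\tag{10}$$

It remains to show that $\rho^2\gtrsim\min\{T,\kappa\,\mathrm{LL}(T/\kappa)\}$. Let $L$ be as in Remark 2.

- If $\kappa<36$, the claim follows from (10).
- If $L<e^{400}$, then $\mathrm{LL}(T/\kappa)$ is bounded by an absolute constant, and the claim follows from (9).
- Otherwise $\ln L\asymp\mathrm{LL}(T/\kappa)$, and the claim follows from (8).

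Adding the three lower bounds completes the proof. ∎

**Corollary 1.** With two queries per round and $T\ge K^2$,
$$\rho(K,1,T)\asymp\sqrt{K\,\mathrm{LL}(T)+\ln T},\qquad\rho^{\max}(K,1,T)\asymp\sqrt{K\ln T}.$$

## VII. Conclusions and Future Work

We determined the minimax coefficient of strongly adaptive regret for bandits with extra queries, up to absolute constants. This answers the main open question of [6], whether the maximum over intervals is placed outside the expectation or, for $T\ge K^2$, inside it. In the second case uniform queries are optimal. In the first case, adaptive queries reduce the product $K\ln T$ to $K\ln\ln T+\ln T$, and no further reduction is possible.

We have not determined the sharp constants, or the best bound for individual lengths close to $T$. It would also be of interest to attain (1) with the polylogarithmic memory of [7].

## Appendix

*Proof of Lemma 1.* Since $H\ge2$, we have $1\le F(a)\le2+H(H-1)\le H^2$ for $a\le H$. This gives the bounds on $d(a)$.

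For $a\ge1$, the terms with $b>a/2$ show that $F(a)\ge\frac a2\min\{a^2/4,H\}$. Hence
$$\sum_{a=0}^HF(a)^{-1/2}\le1+\sqrt8\sum_{a\ge1}a^{-3/2}+\sqrt{\frac2H}\sum_{a=1}^Ha^{-1/2}\le12.$$

With $D_{t,-1}=0$,
$$\frac{d_{t,j}}{(1+D_{t,j})^2}\le\frac1{1+D_{t,j-1}}-\frac1{1+D_{t,j}}.$$
These terms sum to at most one, as do the $\pi_j$. So $\sum_jq_{t,j}\le1/2$.

The bound $\eta_{t,j}/q_{t,j}\le4\gamma_j(1+D_{t,j})^2$ follows from the definition of $q_{t,j}$. It is at most $1/2$ because $D_{t,j}\le j+1$, $\gamma_j\le2^{-j/2}/72$, and $(j+2)^22^{-j/2}\le9$ for integers $j\ge0$. ∎

*Proof of Lemma 2.* Let
$$G_t=\sum_{t'\le t}\sum_jw_{t',j}\eta_{t',j}\hat r_{t',j}.$$
By the choice of $p_t$, we have $\sum_jw_{t,j}\eta_{t,j}r_{t,j}=0$. So $G_t$ is a martingale with $G_0=0$.

Take all wealths to be zero before the first round. The total wealth changes in three ways.

1. The multiplications in Step 6 add $G_t-G_{t-1}$.
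2. Completing a stage and reaching height $y$ reduces a wealth from at least $12\cdot4^{y-1}$ to $4^y$. This removes at least $2\cdot4^y$.
3. Starting block $n$ of scale $j$ adds at most $4^{f_{j,n}}$. By (2),
$$4^{f_{j,n}}\le1+\sum_{n'<n:\ h_{j,n'}>f_{j,n'}}\frac{4^{h_{j,n'}}}{(n-n')^2}.$$

Each block $n'$ in the last sum contains a completed stage that removed at least $2\cdot4^{h_{j,n'}}$. Since $\sum_{u\ge1}u^{-2}<2$, that removal covers its contributions to all later blocks.

There are at most $T$ blocks in all. Thus the total wealth at the end of round $t$ is at most $T+G_t$. In particular, $T+G_t$ is a nonnegative martingale, and on $\mathcal E$ it reaches $4^H\ge4T^2$. The maximal inequality for nonnegative martingales gives $\mathbb P(\mathcal E)\le T/(4T^2)$. ∎

*Proof of Lemma 3.* Omit the index $j$, and write $v_t=v_{t,j}$. By Lemma 1,
$$P_t(i)\ge\frac1{2K}+\frac{\pi v_t(i)}4\ge\frac{1+K\pi v_t(i)}{4K}.$$
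The estimate $\hat\ell_t$ is nonnegative and unbiased, and
$$\mathbb E_t\hat\ell_t(i)^2\le1+\frac1{QP_t(i)}\le s(v_t(i)).\tag{11}$$

The function $\psi''(x)=s(x)/x$ is positive and decreasing, and $\psi'(0+)=-\infty$. The iterates therefore have positive coordinates. For any distribution $v$, the optimality condition in Step 5 gives
$$\varepsilon\langle\hat\ell_t,v_t-v\rangle\le\mathrm{Br}(v,v_t)-\mathrm{Br}(v,v_{t+1})+\big[\varepsilon\langle\hat\ell_t,v_t-v_{t+1}\rangle-\mathrm{Br}(v_{t+1},v_t)\big].$$
In the last round of the block, $v_{t+1}$ denotes the iterate before the reset.

The bracket is a sum over coordinates. A coordinate that increases contributes at most zero. A coordinate that decreases by $x$ contributes at most
$$\varepsilon\hat\ell_t(i)x-\tfrac12\psi''(v_t(i))x^2\le\frac{\varepsilon^2\hat\ell_t(i)^2v_t(i)}{2s(v_t(i))},$$
because $\psi''$ is decreasing. By (11), the bracket has conditional mean at most $\varepsilon^2/2$.

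It remains to bound the initial divergence when $v$ is a point mass. The gradient of the regularizer at the uniform distribution has equal coordinates. The divergence is therefore
$$\psi(1)-K\psi(1/K)\le K\int_0^{1/K}g(x)\,dx.$$
Moreover, $g(x)\le\ln(1/x)+4\kappa\ln\big(1+1/(K\pi x)\big)$. Substituting $x=y/K$, the divergence is at most
$$\int_0^1\Big(\ln\frac Ky+4\kappa\ln\frac2{\pi y}\Big)dy=\Gamma.$$
Summing over the block bounds the expected regret by $\Gamma/\varepsilon+\varepsilon m_j/2=\sqrt{2\Gamma m_j}$. ∎

*Proof of Lemma 4.* Let $I=\{1,\dots,m\}$, and draw an arm $i$ uniformly at random. Give it loss zero.

Suppose first that $m\le\kappa/4$. Give every other arm loss one. Until it observes $i$, the policy behaves as it does when all losses equal one. It therefore observes $i$ during $I$ with probability at most $2Qm/K\le1/2$. The expected regret is at least $m/2$.

Suppose next that $m\le\log_2K$. Give the other arms independent fair coin losses. Relative to the law in which all arms are fair coins, the losses before round $t$ have likelihood ratio at most $2^{t-1}$. Hence $\mathbb P(A_t=i)\le2^{t-1}/K\le1/2$ for $t\le m$. The expected regret is at least $m/4$. ∎

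*Proof of the lower bound in Theorem II.1.* If $\kappa<20480$, the bound follows from $\rho^{\max}\ge\rho$ and (10).

Otherwise, let $m=\lceil\kappa(\log_2T)/40\rceil$. Since $T\ge\kappa^2\ge20480^2$, there are at least $8T^{0.1}$ disjoint intervals of length $m$. In each interval $I$, draw a fresh uniform arm $i$ and give it Bernoulli$(1/4)$ losses. All other losses are fair coins.

Condition on the history before $I$, and let $N$ be the number of rounds of $I$ in which $i$ is observed. If all losses in $I$ were fair coins, Markov's inequality would give $N\le4m/\kappa$ with probability at least $1/2$. The likelihood ratio of the observations in $I$, relative to that law, is at least $2^{-N}$. Thus
$$\mathbb P(N\le4m/\kappa)\ge2^{-4m/\kappa-1}\ge T^{-0.1}/4.$$
On this event, $\frac14\#\{t\in I:A_t\ne i\}\ge m/8$.

The difference $R_I(i)-\frac14\#\{t\in I:A_t\ne i\}$ is a sum of $m$ martingale differences, each with conditional range of length at most two. By the Azuma–Hoeffding inequality, it falls below $-m/16$ with probability at most $e^{-m/512}\le1/T$.

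Consequently, $R_I(i)\ge m/16$ with conditional probability at least $T^{-0.1}/8$. With probability at least $1-1/e$, this happens in one of the intervals. The maximum in Problem 1 is always nonnegative, as is seen by taking $I=\{1\}$ and $i=A_1$. Therefore $\rho^{\max}\ge\sqrt m/32\gtrsim\sqrt{\kappa\ln T}$. ∎
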